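\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\NU}{\mathrm{NU}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\osc}{osc}
\setlist[enumerate]{label={\rm(\alph*)},itemsep=3pt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
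\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Instability from a single shock tree]{Instability from a single shock tree in Brownian last-passage percolation and the directed landscape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When a stochastic Hamilton-Jacobi equation has two eternal solutions with the same velocity, the region where they differ is called the instability graph. Using the shock trees of both solutions, Rassoul-Agha and Sweeney recovered a skeleton of this graph in Brownian last-passage percolation, and later the whole graph in the directed landscape. We show that one tree is enough. In Brownian last-passage percolation, the shocks of the left solution determine the whole graph through an explicit formula, together with all shocks and instability in the directions to its right. The shocks of the right solution do not determine the graph. In the directed landscape, either tree, or the tree of any fixed direction, determines the entire landscape. This answers a question of Rahman and Vir\'ag. We also prove that in Brownian last-passage percolation every non-degenerate semi-infinite geodesic is a Busemann geodesic and that there are no non-degenerate bi-infinite geodesics.
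\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper asks how much the shocks of one eternal solution reveal about the other eternal solutions of a randomly forced equation. We answer the question in Brownian last-passage percolation (BLPP) and in its scaling limit, the directed landscape. Both models are defined in Section \ref{sec:setting}. We first describe the background.

\subsection{Stochastic Hamilton-Jacobi equations}
A solution of an inviscid stochastic Hamilton-Jacobi equation is obtained by optimizing an action over paths. The optimizers are called geodesics, and a point that emits several geodesics of the same solution is a shock. In one space dimension shocks merge as the solution evolves, and so they form a tree.

The one force--one solution principle asserts that each fixed asymptotic velocity almost surely admits a unique eternal solution, up to an additive constant; see \cite{EKMS,BCK,BK}. In several solvable models the principle fails on a random countable dense set of velocities \cite{JRS23,SSb,BSS}. If velocities are indexed by the direction $\theta$ of the geodesics, then each exceptional $\theta$ carries a left solution $\theta-$ and a right solution $\theta+$. The instability graph $\cS^\theta$ records where their difference is not locally constant.

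\subsection{Brownian LPP and the directed landscape}
The instability graph was introduced by Janjigian, Rassoul-Agha, and Sepp\"al\"ainen \cite{JRS23} on the lattice, where there are no shocks. Rassoul-Agha and Sweeney \cite{RS} related it to shocks in BLPP, building on \cite{ARS,SSa,SSb}. They proved that the $\theta-$ and $\theta+$ shock trees together determine the horizontal intervals of $\cS^\theta$ and countably many of its uncountably many vertical edges \cite[Theorem 3.7 and Remark 9.13]{RS}. To obtain the other edges they used competition interfaces. In the sequel \cite{RS2} they recovered the whole instability graph of the directed landscape, again from both trees.

In the directed landscape, the shock tree of a direction is dual to its geodesic tree \cite{Bha24}, and each determines the other. Rahman and Vir\'ag \cite{RV} showed that two trees determine the difference of the two Busemann functions, and that infinitely many trees, with directions tending to $+\infty$ and to $-\infty$, determine the landscape. They asked whether a single tree does. They also report an announcement by Bhatia that one tree suffices if the lengths of all its geodesics are given as well. We do not use that statement.

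Two questions about geodesics were left open in \cite{RS}. The first, also raised in \cite{SSb}, is the conjecture that all non-degenerate semi-infinite geodesics of BLPP are Busemann geodesics \cite[Remark 4.5]{RS}. The analogous statement is known for exponential LPP \cite{Cou,JRS23}, for the directed landscape \cite{Bus}, and, very recently, for lattice LPP with general weights \cite{JRS26}. The second concerns bi-infinite geodesics, which \cite[Theorem 5.4]{RS} excludes only if they are locally leftmost or locally rightmost. They are excluded without restriction in exponential LPP \cite{BBS,BHS} and in the directed landscape \cite{Bha24}.

\subsection{Our contribution}
In BLPP we prove that the set of $\theta-$ shocks alone determines all of $\cS^\theta$, and also every shock tree and instability graph in directions to the right of $\theta$. The set of $\theta+$ shocks does not determine $\cS^\theta$, so this range cannot be enlarged. The idea is that the shocks on each level carry a local time. These local times form a new environment, in which differences of Busemann functions are again eternal solutions.

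The asymmetry between left and right disappears in the scaling limit. We prove that one tree determines the whole directed landscape, and hence all of its instability graphs. There are two steps. A martingale argument first recovers the Busemann function from its tree. We then show that thin time strips are independent given the tree, and that a geodesic in another direction leaves the tree in so few strips that Talagrand's inequality forces it to be deterministic. The use of conditional independence and concentration to prove measurability goes back to work of Gwynne and Miller on the Gaussian free field \cite{GM}. The differential distance that we use, and the last step from all trees to the landscape, come from \cite{RV}.

Finally, we settle the two questions about geodesics in BLPP. Here the methods are adaptations. For semi-infinite geodesics we use a semi-discrete form of the Jacobian argument of \cite{JRS26}. For bi-infinite geodesics we use the random walk bound of Bal\'azs, Busani, and Sepp\"al\"ainen \cite{BBS}.

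\medskip
{\bf Organization.} Section \ref{sec:setting} defines the models, Section \ref{sec:results} states the results, and Section \ref{sec:inputs} lists what we take from the literature. Sections \ref{sec:local} and \ref{sec:BLPP} treat reconstruction in BLPP, and Section \ref{sec:DL} treats the directed landscape. The results on geodesics are proved in Section \ref{sec:geo}.

\medskip
{\bf Notation.} For $f:\R\to\R$ we write $f(s,t)=f(t)-f(s)$. If $f$ is nondecreasing, $df$ is its Stieltjes measure. For a function $u$ on $\Z\times\R$, $u_m$ is its restriction to level $m$. On $\Z\times\R$ the relation $\le$ is the coordinatewise order, and $(m,s)\preceq(n,t)$ holds if $m\ge n$ and $s\le t$. For functions, $u\preceq w$ means that $w-u$ is nondecreasing with respect to $\preceq$. Measurability with respect to a $\sigma$-algebra is understood up to null sets.

\section{The setting}\label{sec:setting}

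\subsection{Brownian LPP}
Let $(B_k)_{k\in\Z}$ be independent standard two-sided Brownian motions. An up-right path from $\x=(m,s)$ to $\y=(n,t)\ge\x$ is given by jump times $s=s_{m-1}\le s_m\le\dots\le s_n=t$. The passage time is
\[L(\x,\y)=\max\sum_{k=m}^nB_k(s_{k-1},s_k),\]
with the maximum over all such paths, and the maximizers are geodesics. We set $L(\x,\y)=-\infty$ unless $\x\le\y$. An infinite path is a geodesic if all its finite segments are. It is \emph{degenerate} if it lies in a horizontal or a vertical line, and it has direction $\theta$ if $s_n/n\to\theta$.

An \emph{eternal solution} is a continuous function $u:\Z\times\R\to\R$ such that
\begin{equation}\label{eternal}
u_m(t)=\sup_{s\ge t}\{B_m(t,s)+u_{m+1}(s)\}\qquad\text{for all }(m,t).
\end{equation}
Such a function satisfies $u(\x)-u(\y)\ge L(\x,\y)$. A \emph{$u$-geodesic} is a semi-infinite path in which each $s_k$ attains the supremum \eqref{eternal} at $(k,s_{k-1})$. Equivalently, it is a geodesic with finite jump times along which $u(\x)-u(\y)=L(\x,\y)$. These definitions make sense for any sequence of continuous functions in place of $(B_k)$.

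For fixed $\theta>0$ the Busemann function is the almost sure limit
\begin{equation}\label{Bus}
\cB^\theta(\x,\y)=\lim_{n\to\infty}\bigl(L(\x,(n,n\theta))-L(\y,(n,n\theta))\bigr).
\end{equation}
Left and right limits along rational directions define $\cB^{\theta-}$ and $\cB^{\theta+}$ for all $\theta>0$. Let $\Theta$ be the set of $\theta$ for which they differ. A \emph{signed direction} is a symbol $\xi=\theta\square$ with $\square\in\{-,+\}$. Signed directions are ordered lexicographically, and we identify $\theta-$, $\theta+$, and $\theta$ when $\theta\notin\Theta$. Put
\[u^\xi(\x)=\cB^\xi(\x,(0,0))\qquad\text{and}\qquad v^\xi_m=u^\xi_m-u^\xi_{m+1}\ge0.\]
The \emph{Busemann geodesics} $\Gamma^{L,\xi}_\x$ and $\Gamma^{R,\xi}_\x$ are the leftmost and rightmost $u^\xi$-geodesics from $\x$.

\subsection{Shocks and instability}
We use the definitions of \cite{RS}. A point $\x$ is a \emph{$\xi$-shock} if $\Gamma^{L,\xi}_\x$ starts upward and $\Gamma^{R,\xi}_\x$ starts to the right. Let $\NU^\xi$ be the set of $\xi$-shocks, and let $N^\xi_m=\{t:(m,t)\in\NU^\xi\}$.

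For $0<\gamma\le\delta$ let $F=u^{\delta+}-u^{\gamma-}$. The \emph{instability graph} $\cS^{[\gamma,\delta]}$ has two parts. The first consists of the vertical edges $[(m-\frac12,t),(m+\frac12,t)]$ with $t$ in the support of $dF_m$. The second is the closure of $\{(m+\frac12,t):F_m(t)>F_{m+1}(t)\}$. We write $\cS^\theta=\cS^{[\theta,\theta]}$.

\subsection{The directed landscape}
The directed landscape $\cL(x,s;y,t)$, $s<t$, was constructed in \cite{DOV}. Here the second coordinate of a point is time. The landscape is continuous, its restrictions to time strips with disjoint interiors are independent, and
\[\cL(x,s;y,t)=\max_z\{\cL(x,s;z,r)+\cL(z,r;y,t)\}\qquad\text{for }s<r<t.\]
Let $\cF_T$ be the $\sigma$-algebra generated by its restriction to times in $[T,\infty)$.

The landscape also has Busemann functions indexed by signed directions $\xi=\theta\square$, now with $\theta\in\R$ \cite{RV21,BSS}. We denote them by $W^\xi:\R^2\to\R$, normalized to vanish at the origin, and again write $\Theta$ for the set of exceptional directions. They satisfy
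\begin{equation}\label{DLet}
W^\xi(x,s)=\max_y\{\cL(x,s;y,t)+W^\xi(y,t)\}\qquad\text{for }s<t.
\end{equation}
Let $\Gamma^\xi_{(x,s)}(t)$ be the smallest maximizer, and let $h^\xi_t=W^\xi(\cdot,t)-W^\xi(0,t)$. The map $x\mapsto\Gamma^\xi_{(x,s)}(t)$ is nondecreasing and left-continuous, and
\begin{equation}\label{flow}
\Gamma^\xi_p(t)=\Gamma^\xi_{(\Gamma^\xi_p(r),r)}(t)\qquad\text{for }p=(x,s)\text{ and }s<r<t.
\end{equation}
The \emph{geodesic tree} is the countable family $\cT^\xi=(\Gamma^\xi_{(x,s)}(t):x,s,t\in\Q,\ s<t)$. The \emph{shock tree} is the family of interfaces $\Upsilon^\xi_{(y,t)}(s)=\sup\{x:\Gamma^\xi_{(x,s)}(t)\le y\}$ with $y$ and $s<t$ rational. Since $\Gamma^\xi_{(x,s)}(t)\le y$ if and only if $x\le\Upsilon^\xi_{(y,t)}(s)$, each tree is a Borel function of the other. We therefore work with $\cT^\xi$.

\section{An overview of the main results}\label{sec:results}

\subsection{Reconstruction in Brownian LPP}
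The only input of the first theorem is the countable set $\NU^\xi$. Neither its tree structure nor $\xi$ needs to be known. The full-probability event $\Omega_0$ is specified in Lemma \ref{lem:records}.

\begin{thm}\label{thm:one}
The following hold for all $\w\in\Omega_0$ and all signed directions $\xi=\gamma\square$.
\begin{enumerate}
\item For $m\in\Z$ and $a<b$ the limit
\begin{equation}\label{count}
\ell^\xi_m(a,b)=\lim_{\e\searrow0}\sqrt{\pi\e}\;\#\bigl\{t\in N^\xi_m\cap[a,b]:N^\xi_m\cap(t,t+\e)=\varnothing\bigr\}
\end{equation}
exists, and $\ell^\xi_m(0,t)/t\to\gamma^{-1/2}$ as $t\to\infty$.
\item Let $\tau^\xi(\x,\y)$ be the minimum of $\sum_k\ell^\xi_k(s_{k-1},s_k)$ over up-right paths from $\x$ to $\y$. If $\theta>\gamma$ and $\theta\notin\Theta$, then for all $\x,\y$ and all large enough $n$,
\[\cB^\theta(\x,\y)-\cB^\xi(\x,\y)=\tau^\xi(\y,(n,n\theta))-\tau^\xi(\x,(n,n\theta)).\]
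\item The set $\NU^\xi$ determines $\gamma$ and, for every $\eta\ge\xi$, the function $u^\eta-u^\xi$, the set $\NU^\eta$, and the Busemann geodesics of $\eta$. The procedure does not depend on $\w$ or $\xi$. In particular, $\NU^{\gamma-}$ determines $\cS^{[\theta,\delta]}$ for all $\delta\ge\theta\ge\gamma$.
\end{enumerate}
\end{thm}

Thus $\NU^{\theta-}$ determines $\cS^\theta$. The next theorem says that every attempt to use $\NU^{\theta+}$ instead fails in every exceptional direction. A shock set is recovered from its closure by Lemma \ref{lem:records}, and we give closed sets the Borel structure of the Fell topology.

\begin{thm}\label{thm:sharp}
Let $\Phi$ be a Borel map from closed subsets of $\Z\times\R$ to closed subsets of $\R^2$. Then almost surely $\Phi\bigl(\overline{\NU^{\theta+}}\bigr)\ne\cS^\theta$ for all $\theta\in\Theta$.
\end{thm}

By Theorem \ref{thm:one}(c), it would not help to supply $\theta$ and all the sets $\NU^\eta$ with $\eta\ge\theta+$ as well. It follows also that the shock tree of a fixed direction does not determine the Brownian environment.

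\subsection{Reconstruction in the directed landscape}

\begin{thm}\label{thm:DL}
Let $D\subset\R$ be a deterministic countable set. There is a Borel map $\Phi$ such that almost surely
\[\Phi(\cT^{\theta\square})=\cL\qquad\text{for all }\theta\in D\cup\Theta\text{ and }\square\in\{-,+\}.\]
In particular, each of these trees by itself determines all Busemann functions, shock trees, and instability graphs of the landscape.
\end{thm}

\begin{rmk}
The case $\theta\in D$ answers the question in \cite{RV}, and the case $\theta\in\Theta$ strengthens the reconstruction in \cite{RS2}. In contrast with Theorem \ref{thm:one}, the map is not explicit, and we do not claim that one event serves all directions outside $\Theta$ at once.
\end{rmk}

\subsection{Geodesics and eternal solutions}
The last results show that the Busemann process accounts for all infinite geodesics and all eternal solutions of BLPP.

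\begin{thm}\label{thm:geo}
The following hold almost surely in BLPP.
\begin{enumerate}
\item Every non-degenerate semi-infinite geodesic equals $\Gamma^{S,\xi}_\x$ for some $\x$, $\xi$, and $S\in\{L,R\}$.
\item There are no non-degenerate bi-infinite geodesics.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:eternal}
Almost surely, every eternal solution of BLPP has the form $u=\max_\xi(u^\xi+c_\xi)$ with constants $c_\xi\in[-\infty,\infty)$. If $u_0(t)/t\to-\theta^{-1/2}$ as $|t|\to\infty$, then $u=\max(u^{\theta-}+c_{\theta-},u^{\theta+}+c_{\theta+})$.
\end{cor}

The corresponding classification for the directed landscape is due to \cite{BBS26,RS3}.

\section{Inputs from previous works}\label{sec:inputs}

\subsection{Brownian LPP}
The following facts come from \cite{SSa,SSb,BSS,RS}. Most of them are collected in \cite[Theorems 4.1, 4.3, 4.9, and 4.10]{RS}. Part (e) combines \cite[Theorem 3.1(iv--v)]{SSa} and \cite[Proposition 5.1]{RS}.

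\begin{thm}\label{in:B}
The following hold on one event of full probability.
\begin{enumerate}
\item The set $\Theta$ is countable and dense and contains no rationals. For rational $\theta$, \eqref{Bus} holds for all $\x,\y$. If $\theta\in\Theta$, then $u^{\theta+}_m-u^{\theta-}_m$ is non-constant for every $m$.
\item Each $u^\xi$ is an eternal solution, $u^\xi\preceq u^\eta$ for $\xi\le\eta$, and $u^{\theta\square}_m(t)/t\to-\theta^{-1/2}$ as $|t|\to\infty$.
\item {\rm(Local constancy)} Given $\theta$ and a compact set, $u^{\gamma\square}=u^{\theta-}$ and $u^{\delta\square}=u^{\theta+}$ on that set for all $\gamma<\theta<\delta$ close enough to $\theta$.
\item The Busemann geodesics of $\theta\square$ have direction $\theta$, and any two of them coalesce.
\item Every non-degenerate semi-infinite geodesic has a direction in $(0,\infty)$ and never takes two consecutive vertical steps.
\end{enumerate}
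\end{thm}

Part (a) of the next theorem is the Burke property \cite{OY,ARS,SSa}. Part (b) is the case of two directions of the joint law found in \cite[Section 3]{SSb}.

\begin{thm}\label{in:law}
Fix $m\in\Z$, $t\in\R$, and $0<\gamma<\delta$. Let $Y^\gamma,Y^\delta$ be independent two-sided Brownian motions with variance $1$ and drifts $-\gamma^{-1/2},-\delta^{-1/2}$.
\begin{enumerate}
\item The increments of $u^\gamma_m$ have the law of those of $Y^\gamma$. The variables $v^\gamma_k(t)$, $k\in\Z$, are independent exponentials with mean $\sqrt\gamma$.
\item The increments of $(u^\delta_m,u^\gamma_m)$ have the law of those of $\bigl(Y^\delta,\,Y^\delta+\sup_{s\ge\,\cdot}(Y^\gamma-Y^\delta)(s)\bigr)$. In particular, the increments of $u^\gamma_m$ on $[0,\infty)$ are independent of those of $u^\delta_m$ on $(-\infty,0]$.
\end{enumerate}
\end{thm}

\subsection{The directed landscape}
Let $\cA$ be the stationary Airy$_2$ process. Parts (a) and (b) below are from \cite{DOV}; see in particular Proposition 10.5 and Corollary 10.7 there. Part (c) is from \cite{Dau}.

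\begin{thm}\label{in:L}
The following hold.
\begin{enumerate}
\item For fixed $x,s,\e$, the process $y\mapsto\cL(x,s;y,s+\e)+(y-x)^2/\e$ has the law of $\e^{1/3}\cA(\e^{-2/3}\,\cdot)$. The variable $\sup_y(|\cA(y)|-|y|)$ has all moments. The law of $\cL$ is invariant under reflection of space.
\item Almost surely, $\cL$ is locally H\"older continuous with exponent $0.49$ in space and $0.33$ in time, and $(t-s)^{-0.33}\,|\cL(x,s;y,t)+(y-x)^2/(t-s)|$ is bounded on bounded sets.
\item On each compact interval, the law of the increments of $\cA(y)-y^2$ has a bounded density with respect to Brownian motion of variance $2$.
\end{enumerate}
\end{thm}

The next theorem is from \cite[Sections 5 and 6]{BSS} and \cite{RV21}. The uniformity in part (a) comes from the linear growth of $W^\xi$ and \cite[Corollary 10.7]{DOV}.

\begin{thm}\label{in:W}
Parts {\rm(a)--(c)} hold almost surely.
\begin{enumerate}
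\item Each $W^\xi$ is continuous and satisfies \eqref{DLet}, and each $\Gamma^\xi_p$ is a continuous semi-infinite geodesic. The expression maximized in \eqref{DLet} tends to $-\infty$ as $|y|\to\infty$, uniformly over bounded $x,s,t,\xi$.
\item The $W^\xi$ are locally constant in $\xi$, in the sense of Theorem \ref{in:B}{\rm(c)}. The set $\Theta$ is countable and contains no rationals. For rational $\theta,x,s$, the maximizers in \eqref{DLet} are unique.
\item For fixed $T$, $\Theta=\{\theta:h^{\theta-}_T\ne h^{\theta+}_T\}$. The increments of the process $W^\xi$ over times in $[T,\infty)$ are $\cF_T$-measurable.
\item Fix $t$ and $\theta_1<\theta_2$. Let $Y_1,Y_2$ be independent two-sided Brownian motions with variance $2$ and drifts $2\theta_1,2\theta_2$, and put $M(z)=\sup_{y\le z}(Y_2-Y_1)(y)$. Then $(h^{\theta_1}_t,h^{\theta_2}_t)$ has the law of $(Y_1,Y_1+M-M(0))$.
\end{enumerate}
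\end{thm}

By (a), maximizers stay in compact sets. Together with (b) this gives the following.
\begin{equation}\label{transfer}
\begin{minipage}{0.85\textwidth}
For every $\xi$ and every compact set there is a rational $\theta'$ such that $W^\xi=W^{\theta'}$ on the set, and $\Gamma^\xi_p=\Gamma^{\theta'}_p$ up to a prescribed finite time for all $p$ in the set.
\end{minipage}
\end{equation}

\begin{thm}[Theorem 1 in \cite{RV}]\label{in:RV}
The landscape $\cL$ is measurable with respect to $(\cT^\theta)_{\theta\in\Z}$.
\end{thm}

\subsection{Concentration}
We use Talagrand's convex distance inequality \cite[Theorem 4.1.1]{Tal} in the following form.

\begin{thm}\label{in:Tal}
Let $Q$ be a product probability measure on a finite product of Polish spaces. Let $\lambda>0$ and let $A,A'$ be events with $Q(A)Q(A')>e^{-\lambda^2/4}$. Attach to each $\w\in A$ a set $K(\w)$ of at most $\kappa$ coordinates. Then there are $\w\in A$ and $\w'\in A'$ that differ in at most $\lambda\sqrt\kappa$ of the coordinates in $K(\w)$.
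\end{thm}

Indeed, otherwise the weights $\kappa^{-1/2}\mathbf 1_{K(\w)}$ would show that every $\w\in A$ is at convex distance at least $\lambda$ from $A'$.

\section{Shocks and their local times}\label{sec:local}

This section and the next concern BLPP. Define
\[X^\xi_m=B_m+u^\xi_{m+1},\qquad M^\xi_m(t)=\max_{s\ge t}X^\xi_m(s),\qquad \ell^\xi_m=-M^\xi_m,\qquad Z^\xi_m=\{t:v^\xi_m(t)=0\}.\]
By \eqref{eternal}, $M^\xi_m=B_m+u^\xi_m$ and $v^\xi_m=M^\xi_m-X^\xi_m$. The function $\ell^\xi_m$ is continuous and nondecreasing. If $\xi\le\eta$, then $v^\xi_m\le v^\eta_m$, so $Z^\eta_m\subset Z^\xi_m$.

\begin{lem}\label{lem:records}
There is an event $\Omega_0$ of full probability on which Theorem \ref{in:B} holds, $B_m(t)/t\to0$, and the following hold for all $\xi$ and $m$.
\begin{enumerate}
\item The set $Z^\xi_m$ is nowhere dense and is the support of $d\ell^\xi_m$.
\item The set $N^\xi_m$ consists of the right-isolated points of $Z^\xi_m$. It is dense in $Z^\xi_m$, and \eqref{count} holds.
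\item We have $Z^\xi_m\cap Z^\xi_{m+1}=\varnothing$. The only $u^\xi$-geodesics from a point $\x$ are $\Gamma^{L,\xi}_\x$ and $\Gamma^{R,\xi}_\x$.
\end{enumerate}
\end{lem}

\begin{proof}
We drop $\xi$ from the notation and first take it rational. Then $X_m$ is a Brownian motion with variance $2$ and negative drift. On any compact interval, $M_m(t)=\max_{[t,j]}X_m$ once the integer $j$ is large. On that interval, therefore, $M_m$ and $Z_m$ are the running maximum and the set of record times of a Brownian motion run backward from $j$.

For standard Brownian motion, the record set is nowhere dense and is the set of points of increase of the running maximum. The increment of the running maximum over any interval is the limit of $\sqrt{\pi\e/2}$ times the number of gaps of length at least $\e$ in the record set there. These are theorems of L\'evy; see \cite[Chapters VI and XII]{RY}. Drift does not affect them, by absolute continuity on compact intervals, and variance $2$ changes the constant to $\sqrt{\pi\e}$. This gives (a) and the gap formula for rational $\xi$. Both are local statements about $v_m$ and the increments of $\ell_m$, so local constancy extends them to all $\xi$.

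Suppose $t'>t$ maximizes $X_m$ on $[t,\infty)$. Then $\ell_m(t,t')=0$, so (a) shows that $t'$ is the first point of $Z_m$ strictly after $t$. Conversely, if there is such a first point, then it is a maximizer. Also, $t$ itself is a maximizer exactly when $t\in Z_m$. Hence there are at most two maximizers, and there are two exactly when $t$ is a right-isolated point of $Z_m$. This identifies $N_m$. The right-isolated points of a closed nowhere dense set are dense in it. So the points counted in \eqref{count} are the left endpoints of the gaps of length at least $\e$, and (b) follows.

If $t\in Z_m\cap Z_{m+1}$, then $\Gamma^L_{(m,t)}$ takes two vertical steps, contrary to Theorem \ref{in:B}(e). A $u$-geodesic from level $m$ enters each level $k>m$ at a point of $Z_{k-1}$. This point is not in $Z_k$, so the next jump time is unique. Thus the only choice is in the first jump time, which has at most two possible values.
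\end{proof}

The next lemma shows that the edges missing from the skeleton in \cite{RS} are obtained by taking a closure. The same happens in the directed landscape \cite{RS2}.

\begin{lem}\label{lem:edges}
Let $\w\in\Omega_0$, $\xi<\eta$, and $F=u^\eta-u^\xi$. Then $dF_m$ is the restriction of $d\ell^\xi_m$ to $\R\setminus Z^\eta_m$. Its support is the closure of $N^\xi_m\setminus N^\eta_m$.
\end{lem}

\begin{proof}
Since $F_m=\ell^\xi_m-\ell^\eta_m$, the two measures agree off $Z^\eta_m$. Take $t\in Z^\eta_m\subset Z^\xi_m$. Then $t\notin Z^\xi_{m+1}$, so $F_{m+1}$ is constant near $t$. The function $F_m-F_{m+1}=v^\eta_m-v^\xi_m$ is nonnegative and vanishes at $t$, and $F_m$ is nondecreasing. Hence $F_m$ is constant on a left neighborhood of $t$. Only countably many such points lie in the support of the non-atomic measure $dF_m$, so $dF_m(Z^\eta_m)=0$.

It follows that the support is the closure of $N^\xi_m\setminus Z^\eta_m$. This set equals $N^\xi_m\setminus N^\eta_m$, because a point of $N^\xi_m\cap Z^\eta_m$ is right-isolated in $Z^\eta_m$.
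\end{proof}

\section{Reconstruction in Brownian LPP}\label{sec:BLPP}

We start with the standard crossing argument, which is valid in any continuous environment. Let $\x\preceq\y$ and $\z\preceq\z'$, with $\x,\y\le\z,\z'$. A path from $\x$ to $\z'$ must meet a path from $\y$ to $\z$. Exchanging their tails gives
\begin{equation}\label{cross}
L(\y,\z)-L(\x,\z)\le L(\y,\z')-L(\x,\z').
\end{equation}

\begin{lem}\label{lem:compare}
Let $w^1,w^2$ be eternal solutions in a continuous environment. Suppose that every point emits a $w^i$-geodesic with direction $\theta_i>0$, for $i=1,2$. Let $\z_n=(n,t_n)$ with $t_n/n\to\theta\in(\theta_1,\theta_2)$. Then for $\x\preceq\y$ and all large $n$,
\[w^1(\y)-w^1(\x)\le L(\y,\z_n)-L(\x,\z_n)\le w^2(\y)-w^2(\x).\]
\end{lem}

\begin{proof}
For large $n$ the $w^2$-geodesic from $\x$ contains a point $\z'\succeq\z_n$ on level $n$. We have $L(\x,\z')=w^2(\x)-w^2(\z')$ and $L(\y,\z')\le w^2(\y)-w^2(\z')$. Now \eqref{cross} gives the upper bound. The lower bound follows in the same way from the $w^1$-geodesic out of $\y$.
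\end{proof}

\begin{lem}\label{lem:newenv}
Let $\w\in\Omega_0$ and $\xi\le\eta$. Then $F=u^\eta-u^\xi$ is an eternal solution in the environment $(-\ell^\xi_k)_{k\in\Z}$, and every $u^\eta$-geodesic is an $F$-geodesic in that environment.
\end{lem}

\begin{proof}
Recall that $F_m=\ell^\xi_m-\ell^\eta_m$ and $F_m-F_{m+1}=v^\eta_m-v^\xi_m$. Hence for $s\ge t$,
\[F_m(t)-\bigl(-\ell^\xi_m(t,s)+F_{m+1}(s)\bigr)=\ell^\eta_m(t,s)+v^\eta_m(s)-v^\xi_m(s)\ge0.\]
If $s$ maximizes $X^\eta_m$ on $[t,\infty)$, then $\ell^\eta_m(t,s)=0$ and $0\le v^\xi_m(s)\le v^\eta_m(s)=0$, so equality holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Part (a) follows from Lemma \ref{lem:records}(b), the identity $\ell^\xi_m=-B_m-u^\xi_m$, and Theorem \ref{in:B}(b).

For (b), note that the passage time in the environment $(-\ell^\xi_k)$ is $-\tau^\xi$. Suppose first that $\x\preceq\y$. By local constancy there are $\gamma<\theta_1<\theta<\theta_2$, with $\theta_1,\theta_2$ rational, such that $u^{\theta_1}=u^\theta=u^{\theta_2}$ at $\x$ and $\y$. By Lemma \ref{lem:newenv}, we may apply Lemma \ref{lem:compare} to $w^i=u^{\theta_i}-u^\xi$. The two bounds coincide and give the claimed identity. For general $\x,\y$, pass through a point that is $\succeq$ both.

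By (a) and (b), $\NU^\xi$ determines $\gamma$, the increments of each $\ell^\xi_m$, and $u^\theta-u^\xi$ for all rational $\theta>\gamma$. One-sided limits give $F=u^\eta-u^\xi$ for all $\eta>\xi$. Then $d\ell^\eta_m=d\ell^\xi_m-dF_m$ is known, and with it $Z^\eta_m$ and $N^\eta_m$. The proof of Lemma \ref{lem:records} describes the jump times of the Busemann geodesics in terms of the sets $Z^\eta_m$. Finally, $\cS^{[\theta,\delta]}$ is defined through $u^{\delta+}-u^{\theta-}$. This proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $I=(a,b)$ be an interval with rational endpoints that does not contain $0$. Let $E_I$ be the set of $\w\in\Omega_0$ for which some $\theta\in\Theta$ satisfies
\begin{equation}\label{witness}
\Phi\bigl(\overline{\NU^{\theta+}}\bigr)=\cS^\theta,\qquad v^{\theta+}_0>0\text{ and }v^{\theta+}_{-1}>0\text{ on }[a,b],\qquad Z^{\theta-}_0\cap I\ne\varnothing.
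\end{equation}
For any $\theta\in\Theta$, Theorem \ref{in:B}(a) and Lemma \ref{lem:edges} give a point $t\ne0$ in $Z^{\theta-}_0\setminus Z^{\theta+}_0$. By Lemma \ref{lem:records}(c), $v^{\theta+}_{-1}(t)\ge v^{\theta-}_{-1}(t)>0$. So the last two conditions in \eqref{witness} hold for some $I$, and it suffices to prove $\P(E_I)=0$.

Take a smooth function $\phi$ that is positive on $I$ and vanishes elsewhere. Obtain $\w_\lambda$ from $\w$ by replacing $B_0$ with $B_0+\lambda\phi$. We claim that for every $\w$, only countably many $\lambda$ satisfy $\w_\lambda\in E_I$. By Fubini's theorem, the claim gives a $\lambda$ with $\P(\w_\lambda\in E_I)=0$. The Cameron-Martin theorem then gives $\P(E_I)=0$.

In the rest of the proof we normalize Busemann functions to vanish at $(1,0)$. By Theorem \ref{in:B}(a,c), all those $\w_\lambda$ that lie in $\Omega_0$ have the same Busemann functions on levels $m\ge1$ and the same countable set $\Theta$. It is therefore enough to fix $\theta$ and show that each $\lambda$ for which $\w_\lambda\in\Omega_0$ satisfies \eqref{witness} is isolated among such values. We may assume that this value is $0$. Let $\lambda$ be another one, with $|\lambda|$ small.

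Since $v^{\theta+}_0>0$ on $[a,b]$, we have $\max_{[a,b]}X^{\theta+}_0<M^{\theta+}_0(b)$. So adding $\lambda\phi$ to $X^{\theta+}_0$ does not change $M^{\theta+}_0$. Consequently $u^{\theta+}_0$ and $X^{\theta+}_{-1}$ change by $-\lambda\phi$. For the same reason as before, $M^{\theta+}_{-1}$ does not change. Then $u^{\theta+}$ does not change on levels $m\le-1$. Thus all the $\ell^{\theta+}_m$, and so also $\NU^{\theta+}$, are the same in $\w$ and $\w_\lambda$. By \eqref{witness}, so is $\cS^\theta$.

By Lemma \ref{lem:edges}, in both environments $\cS^\theta$ meets $\{0\}\times I$ exactly at the points of $Z^{\theta-}_0\cap I$. This set determines the increments of $M^{\theta-}_0$ on $I$ through \eqref{count}, and $M^{\theta-}_0(b)$ does not depend on $\lambda$. So $M^{\theta-}_0$ is the same on $I$ in both environments. At a point $t\in Z^{\theta-}_0\cap I$ it equals both $X^{\theta-}_0(t)$ and $X^{\theta-}_0(t)+\lambda\phi(t)$. Hence $\lambda=0$.
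\end{proof}

\section{Reconstruction in the directed landscape}\label{sec:DL}

Following \cite{RV}, for $p$ earlier than $q$ define the differential distance
\[d^\xi(p;q)=W^\xi(p)-W^\xi(q)-\cL(p;q).\]
It is nonnegative, satisfies the triangle inequality, and vanishes if $q$ lies on $\Gamma^\xi_p$. The exponents in this section are chosen for convenience and are not optimal.

\begin{lem}\label{lem:reg}
Almost surely, for every $\xi$ and $R$ there is an $\e_0>0$ such that for $\e\le\e_0$ and $|x|,|r|\le R$,
\[|\Gamma^\xi_{(x,r)}(r+\e)-x|\le\e^{0.65},\qquad\text{and}\qquad d^\xi(x,r;y,r+\e)\le\e^{0.29}\quad\text{if }|y-x|\le\e^{0.65}.\]
\end{lem}

\begin{proof}
Use \eqref{DLet} with a fixed later time $t$. The maximizers stay in a compact set, so $W^\xi$ inherits the local H\"older exponents of Theorem \ref{in:L}(b). Now compare the maximizer $y=\Gamma^\xi_{(x,r)}(r+\e)$ with the competitor $x$. This gives $(y-x)^2/\e\le C\e^{0.33}+C|y-x|^{0.49}$, and hence $|y-x|\le C'\e^{0.66}$. If $|y-x|\le\e^{0.65}$, then $d^\xi(x,r;y,r+\e)\le C\e^{0.65\cdot0.49}+C\e^{0.33}+\e^{0.3}$.
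\end{proof}

\subsection{The tree determines its Busemann function}
For the unforced equation, the velocity of a geodesic is half the gradient of the solution. Neither quantity exists here, but an integrated form of the identity survives.

\begin{prop}\label{prop:velocity}
Almost surely, for all $\xi$, rational $a<b$, and dyadic $s<t$,
\[\int_s^th^\xi_r(a,b)\,dr=\lim_{n\to\infty}\ 2\!\!\sum_{r\in[s,t)\cap2^{-n}\Z}\int_a^b\bigl(\Gamma^\xi_{(x,r)}(r+2^{-n})-x\bigr)\,dx.\]
Consequently, $h^\xi_T$ is determined by the part of $\cT^\xi$ up to time $T$, by a rule that does not depend on $\xi$.
\end{prop}

\begin{proof}
By \eqref{transfer} we may take $\xi=\theta$ rational. Put $\e=2^{-n}$ and
\[U_r=2\int_a^b\bigl(\Gamma^\theta_{(x,r)}(r+\e)-x\bigr)\,dx-\e h^\theta_r(a,b).\]
This variable is $\cF_r$-measurable. By scaling, $\e^{-2/3}(\Gamma^\theta_{(x,r)}(r+\e)-x-\theta\e)$ has the law of the maximizer of $\cA(y)-y^2+Y(y)$, where $Y$ is an independent driftless Brownian motion of variance $2$. This maximizer has all moments, by Theorem \ref{in:L}(a). So $\E U_r^2\le C\e^{4/3}$.

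We claim that $\E[U_r\mid\cF_{r+\e}]=0$. Condition on $\cF_{r+\e}$, which fixes $h=h^\theta_{r+\e}$. Take one independent copy of $\cA$. Let $\varphi(x)$ and $y^*(x)$ be the maximum and the smallest maximizer of
\[y\mapsto\e^{1/3}\cA(\e^{-2/3}y)-(y-x)^2/\e+h(y).\]
The function $\varphi(x)+x^2/\e$ is a maximum of affine functions of $x$, and $2y^*(x)/\e$ is a subgradient. Therefore
\begin{equation}\label{envelope}
\e\bigl(\varphi(b)-\varphi(a)\bigr)=2\int_a^b(y^*(x)-x)\,dx.
\end{equation}
By Theorem \ref{in:L}(a), for each fixed $x$ the pair $(\varphi(x),y^*(x))$ has the same conditional law as
\[\bigl(W^\theta(x,r)-W^\theta(0,r+\e),\ \Gamma^\theta_{(x,r)}(r+\e)\bigr).\]
The expectation of \eqref{envelope} involves only these one-point laws, and the claim follows.

Thus the $U_r$ are orthogonal, and $\E(\sum_rU_r)^2\le C\e^{1/3}$. This is summable in $n$, so $\sum_rU_r\to0$ almost surely. The Riemann sums of $h^\theta_r(a,b)$ converge by continuity. The last assertion also follows from the continuity of $W^\xi$.
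\end{proof}

\subsection{Other geodesics rarely leave the tree}
The times at which a geodesic can branch form a set of Hausdorff dimension $1/3$; see \cite{GZ,Bha22}. We need a bound on box counts, and any exponent below $2/3$ will do. Let $I_\e=[-2\e^{0.65},2\e^{0.65}]$.

\begin{lem}\label{lem:BM}
Let $Y_1,Y_2,M$ be as in Theorem \ref{in:W}{\rm(d)}, and let $Y_0$ be an independent two-sided Brownian motion of variance $2$. Consider the event that $M$ is non-constant on $I_\e$ and the maximum of $Y_0+Y_1+M$ over $[-1,1]$ is attained in $I_\e$. Its probability is at most $C\e^{1.1}$, where $C=C(\theta_1,\theta_2)$.
\end{lem}

\begin{proof}
Put $\alpha=\e^{0.32}$. Outside an event of probability at most $C\exp(-c\e^{-0.01})$, all three $|Y_i|$ are at most $\alpha$ on $I_\e$. If $M$ is non-constant on $I_\e$, then its value at the right endpoint is a value of $Y_2-Y_1$ on $I_\e$. So $M\le2\alpha$ on $I_\e$ and to its left. The condition on the maximum then gives $Y_0+Y_1+M\le4\alpha$ on $[-1,1]$. Hence both of the following independent events occur:
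\begin{align*}
E_-&=\{Y_2-Y_1\le4\alpha\ \text{ and }\ Y_0+Y_2\le4\alpha\ \text{ on }[-1,0]\},\\
E_+&=\{Y_2(y)+Y_1(y,z)+Y_0(z)\le4\alpha\ \text{ for all }0\le y\le z\le1\}.
\end{align*}
It suffices to show that $\P(E_-)\le C\alpha^{3/2}$ and $\P(E_+)\le C\alpha^2$ for driftless standard Brownian motions. Indeed, the variance only affects constants, and the Cameron-Martin density on $[-1,1]$ has all moments. So H\"older's inequality restores the drifts with the bound $C\alpha^{3.45}\le C\e^{1.1}$.

The two Brownian motions in $E_-$ have correlation $1/2$. After a linear change of variables, $E_-$ asks a planar Brownian motion to stay for unit time in a wedge of angle $2\pi/3$, starting within $C\alpha$ of the apex. The survival exponent of a wedge is $\pi$ divided by its angle \cite{DeB}. This gives $\P(E_-)\le C\alpha^{3/2}$.

For $E_+$ we use BLPP in direction $1$. Realize $Y_2=B_0$, $Y_1=B_1$, and $Y_0(z)=u^1_2(0,z)+z$. By \eqref{eternal},
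\[V(t):=v^1_0(t)+v^1_1(t)=\sup_{t\le y\le z}\{Y_2(t,y)+Y_1(y,z)+Y_0(t,z)-(z-t)\}.\]
By Theorem \ref{in:law}(a), $V(t)$ is a sum of two independent exponentials of mean $1$. On $E_+\cap\{V(1)\le1\}$ we have $V(0)\le4\alpha$. This is clear for the terms with $z\le1$. A term with $z>1$ splits at time $1$ into a part that is at most $4\alpha-1$ and a part that is at most $V(1)$. Since $V(1)$ is independent of $E_+$,
\[\P(E_+)\,\P(V(1)\le1)\le\P(V(0)\le4\alpha)\le8\alpha^2.\qedhere\]
\end{proof}

\begin{prop}\label{prop:sparse}
Fix $\theta\in\Q$, a point $p=(x,s)$, and dyadic $s',T$ with $s<s'<T$. Write $\Gamma=\Gamma^\theta_p$. For $\e=2^{-n}$ let
\[K^\xi_n=\bigl\{r\in[s',T)\cap\e\Z:\ \Gamma^\xi_{(\Gamma(r),r)}(r+\e)\ne\Gamma(r+\e)\bigr\}.\]
Then almost surely, for every $\xi$, $\#K^\xi_n\le\e^{-0.56}$ for all large $n$.
\end{prop}

\begin{proof}
By \eqref{transfer} we may take $\xi=\theta'$ rational, and by \eqref{flow} we may assume $\theta'\ne\theta$. Call a point $(z,t)\in\e^{0.65}\Z\times\e\Z$ with $s'\le t\le T$ \emph{marked} if $h^\theta_t-h^{\theta'}_t$ is non-constant on $z+I_\e$ and $\cL(p;\cdot,t)+h^\theta_t$ attains its maximum in $z+I_\e$.

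Let $r\in K^{\theta'}_n$ with $n$ large, and let $z$ be a point of $\e^{0.65}\Z$ nearest to $\Gamma(r)$. By Lemma \ref{lem:reg}, the smallest maximizers in \eqref{DLet} from $(\Gamma(r),r)$ to time $r+\e$ lie in $z+I_\e$ for both directions. They would coincide if $h^\theta_{r+\e}-h^{\theta'}_{r+\e}$ were constant on this interval. So $(z,r+\e)$ is marked. Since $\Gamma$ is bounded on $[s',T]$, it suffices to count marked points with $|z|\le R$ for each integer $R$.

The profile $\cL(p;\cdot,t)$ is independent of $(h^{\theta'}_t,h^\theta_t)$. By Theorem \ref{in:L}(a,c), its increments on $[z-1,z+1]$ have a density with respect to Brownian motion that is bounded uniformly in $|z|\le R$ and $t\in[s',T]$. The pair in Theorem \ref{in:W}(d) has stationary increments. So if $\theta'<\theta$, Lemma \ref{lem:BM} shows that $(z,t)$ is marked with probability at most $C\e^{1.1}$. The case $\theta'>\theta$ follows by reflection. The expected number of marked points is therefore at most $C\e^{1.1-1.65}=C\e^{-0.55}$. Markov's inequality and the Borel-Cantelli lemma finish the proof.
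\end{proof}

\subsection{The landscape conditioned on a tree}
Fix an integer $T$ and an $\cF_T$-measurable signed direction $\xi$. Let $\cG$ be the $\sigma$-algebra generated by $\cF_T$ and $\cT^\xi$.

\begin{lem}\label{lem:indep}
Let $t_0<\dots<t_N=T$ be rational, and put $t_{-1}=-\infty$. For $0\le k\le N$ let $\cL_k$ be the restriction of $\cL$ to the strip between times $t_{k-1}$ and $t_k$. Then $\cL_0,\dots,\cL_N$ are conditionally independent given $\cG$.
\end{lem}

\begin{proof}
Let $D_k$ consist of the part of $\cT^\xi$ with both times in strip $k$ and, if $k\ge1$, of $h^\xi_{t_{k-1}}$. Let $D_{N+1}$ be the landscape after time $T$. By \eqref{flow} and Proposition \ref{prop:velocity}, the variables $D_0,\dots,D_{N+1}$ generate $\cG$.

By \eqref{DLet}, $D_k$ is a function of $\cL_k$ and $h^\xi_{t_k}$, and the latter is a function of $D_{k+1}$. Also, $\cL_k$ is independent of $\cF_{t_k}$. So the conditional law of $(D_k,\cL_k)$ given $\cF_{t_k}$ depends only on $D_{k+1}$. Disintegrating it along $D_k$, we can write the joint law of all the variables as
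\[\P(dD_{N+1})\prod_{k=0}^NP_k(D_{k+1};dD_k)\prod_{k=0}^NQ_k(D_{k+1},D_k;d\cL_k)\]
with probability kernels $P_k,Q_k$. The last product is the conditional law given $\cG$.
\end{proof}

\begin{prop}\label{prop:alltrees}
For every $\theta\in\Q$, the tree $\cT^\theta$ is $\cG$-measurable.
\end{prop}

\begin{proof}
Fix a rational point $p=(x,s)$ with $s<T$ and a dyadic $t\in(s,T]$. Write $\Gamma=\Gamma^\theta_p$ and $d=d^\xi$. By continuity and \eqref{flow}, it suffices to show that $\Gamma(t)$ is $\cG$-measurable.

Let $Q$ be the regular conditional law of $\cL$ given $\cG$. For almost every value of the conditioning, $Q$ is a product measure over the strips of every rational partition. It is also carried by a set of landscapes that share $\xi$, $\cT^\xi$, the profiles $h^\xi_r$, and the restriction to times after $T$, and that satisfy all the almost sure statements above. We work within this set.

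Normalize $W^\xi$ and $W^\theta$ to vanish at $(0,T)$, and put $G=W^\xi-W^\theta$. Then $G(\cdot,T)$ is deterministic under $Q$. By \eqref{DLet} for $W^\theta$,
\begin{equation}\label{G}
G(q)\le d(q;q')+G(q')\quad\text{for $q$ earlier than $q'$, with equality if both lie on }\Gamma.
\end{equation}
Define
\[\Lambda(y)=d(p;y,t)+G(y,t)=W^\xi(p)-\cL(p;y,t)-W^\theta(y,t).\]
This continuous function tends to $\infty$ as $|y|\to\infty$. Its minimum is $G(p)$, attained only at $\Gamma(t)$.

\smallskip
\emph{Claim.} If $Q(A)>0$, $Q(A')>0$, and $\beta>0$, then there are landscapes $\w\in A$ and $\w'\in A'$ with
\begin{equation}\label{claim}
\Lambda'(\Gamma(t))\le G(p)+\beta.
\end{equation}
Here $\Gamma,G,d$ are computed in $\w$, and $\Lambda',G',d'$ are computed in $\w'$.
\smallskip

To prove this, we shrink $A$ and $A'$ while keeping their measures positive. First arrange, for some $R$ and $\e_0$, that the graph of $\Gamma$ over $[s,T]$ lies in $[-R,R]^2$ on $A$, and that Lemma \ref{lem:reg} holds with these constants for both $\xi$ and $\theta$ on $A\cup A'$. Choose a dyadic $s'\in(s,t)$ with $s'-s\le\e_0$ and $(s'-s)^{0.29}\le\beta/2$. Next arrange, for some $n_0$, that the bound of Proposition \ref{prop:sparse} holds on $A$ for all $n\ge n_0$. Finally fix $\lambda$ with $Q(A)Q(A')>e^{-\lambda^2/4}$. Note that $\lambda$ does not depend on $n$.

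Let $n$ be large and $\e=2^{-n}$. Use the partition $t_0=s$, $t_1=s'$, $t_2=s'+\e,\dots,t_N=T$. We identify $r\in K^\xi_n$ with the strip that begins at time $r$. By Theorem \ref{in:Tal}, there are $\w\in A$ and $\w'\in A'$ that differ in at most $\lambda\e^{-0.28}$ of the strips in $K^\xi_n(\w)$. Let $q_k=(\Gamma(t_k),t_k)$. Lemma \ref{lem:reg} gives $d'(q_0;q_1)\le\beta/2$. For $k\ge2$ there are three cases.
\begin{itemize}
\item If $t_{k-1}\notin K^\xi_n(\w)$, then $q_k$ lies on $\Gamma^\xi_{q_{k-1}}$ in both landscapes, because they have the same tree. So $d'(q_{k-1};q_k)=0$.
\item If $\w$ and $\w'$ agree on strip $k$, then $d'(q_{k-1};q_k)=d(q_{k-1};q_k)$, because this quantity is a function of $\cL_k$ and $h^\xi_{t_k}$.
\item In each of the remaining strips, of which there are at most $\lambda\e^{-0.28}$, Lemma \ref{lem:reg} gives $d'(q_{k-1};q_k)\le\e^{0.29}$.
\end{itemize}
Since $t$ is one of the $t_k$, the triangle inequality and \eqref{G} now give
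\begin{align*}
\Lambda'(\Gamma(t))&\le\sum_{k=1}^Nd'(q_{k-1};q_k)+G'(q_N)\\
&\le\sum_{k=1}^Nd(q_{k-1};q_k)+G(q_N)+\frac\beta2+\lambda\e^{0.01}=G(p)+\frac\beta2+\lambda\e^{0.01}.
\end{align*}
For large $n$ this proves the claim.

Because $G'(p)\le\Lambda'(\Gamma(t))$, the claim shows that $\{G(p)\le c\}$ and $\{G(p)>c+\beta\}$ cannot both have positive measure. So $G(p)$ is $Q$-almost surely constant. Suppose that $0<Q(\Gamma(t)\le c)<1$ for some $c$. For small $\beta$, the events $A=\{\Gamma(t)\le c\}$ and $A'=\{\inf_{y\le c}\Lambda(y)>G(p)+\beta\}$ then both have positive measure. After we remove the null set where $G(p)$ differs from its constant value, this contradicts \eqref{claim}. Hence $\Gamma(t)$ is $Q$-almost surely constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:DL}]
Fix an integer $T$. Write $\cL^-$ and $\cL^+$ for the landscape before and after time $T$. By Theorem \ref{in:W}(b,c), the signed directions $\theta\square$ with $\theta\in D\cup\Theta$ can be enumerated by $\cF_T$-measurable variables $\xi_1,\xi_2,\dots$. Let $\iota$ be an independent random index that takes each value in $\N$ with positive probability. Let $\cT$ be the part of $\cT^{\xi_\iota}$ up to time $T$, and let $h=h^{\xi_\iota}_T$.

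Apply Proposition \ref{prop:alltrees} and Theorem \ref{in:RV} to each $\xi_i$. They show that $\cL^-$ is a function of $(\iota,\cL^+,\cT)$. Now $\cL^-$ is independent of $(\iota,\cL^+)$, the profile $h$ is a function of $(\iota,\cL^+)$, and $\cT$ is a function of $(\cL^-,h)$. Therefore $(\cL^-,\cT)$ and $(\iota,\cL^+)$ are conditionally independent given $h$. So the conditional law of $\cL^-$ given $(h,\cT)$ equals its conditional law given $(\iota,\cL^+,\cT)$, which is a point mass.

By Proposition \ref{prop:velocity}, $h$ is a function of $\cT$. Hence there is a Borel map $\Phi_T$ with $\cL^-=\Phi_T(\cT^{\xi_\iota})$ almost surely. By the choice of $\iota$, almost surely this holds with every $\xi_i$ in place of $\xi_\iota$. Combining the maps $\Phi_T$ for $T\in\N$ gives $\Phi$.
\end{proof}

\section{Proofs of the results on geodesics}\label{sec:geo}

We return to BLPP and work on $\Omega_0$.

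\subsection{Semi-infinite geodesics}
As in \cite{JRS26}, we show that a third geodesic would produce a positive density of a Jacobian, while Green's formula forces that density to vanish.

\begin{lem}\label{lem:ray}
Let $\Gamma$ be a semi-infinite geodesic with direction $\theta\in(0,\infty)$. Then there is an eternal solution $u^\Gamma$ such that $\Gamma$ is a $u^\Gamma$-geodesic and $u^{\theta-}\preceq u^\Gamma\preceq u^{\theta+}$. Any two of these solutions are comparable under $\preceq$.
\end{lem}

\begin{proof}
Let $\Gamma$ start at $\x_0$, and put $\z_n=(n,s_n)$. By superadditivity, $L(\x,\z_n)-L(\x_0,\z_n)$ is nondecreasing in $n$. Call its limit $u^\Gamma(\x)$. By Lemma \ref{lem:compare} and local constancy, $u^\Gamma$ is finite and its increments lie between those of $u^{\theta-}$ and $u^{\theta+}$. In particular, it is continuous. The function $L(\cdot,\z_n)$ satisfies \eqref{eternal} below level $n$, and increasing limits commute with suprema. So $u^\Gamma$ is an eternal solution. By construction, $u^\Gamma(\x)-u^\Gamma(\y)=L(\x,\y)$ for $\x\le\y$ on $\Gamma$. For two geodesics, one of $s_n\le s_n'$ and $s_n'\le s_n$ holds infinitely often, and then \eqref{cross} gives the comparison.
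\end{proof}

Let $R=\{m,\dots,n\}\times[a,b]$ be a rectangle. For continuous functions $F,G$ that are nondecreasing under $\preceq$, set
\[J_R(F,G)=\sum_{k=m}^{n-1}\int_a^b(G_k-G_{k+1})\,dF_{k+1}.\]
This is nonnegative, additive in each of $F$ and $G$, and additive over rectangles with disjoint interiors. Let $\osc_RF=F_m(b)-F_n(a)$ be the oscillation of $F$ on $R$.

\begin{lem}\label{lem:Green}
Let $w^1\preceq w^2\preceq w^3\preceq w^4$ be eternal solutions, $F=w^2-w^1$, and $G=w^4-w^3$.
\begin{enumerate}
\item We have $J_R(F,G)\le\osc_RF\cdot\osc_RG$.
\item If $\x\le\y$ lie in $R$, $F(\x)<F(\y)$, and $G(\x)>G(\y)$, then $J_R(F,G)\ge(F(\y)-F(\x))(G(\x)-G(\y))$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eternal}, each $B_k+w^i_k$ is nonincreasing, and it is locally constant where $w^i_k>w^i_{k+1}$. Hence $dG_k$ is dominated by $-d(B_k+w^3_k)$ and is carried by $\{w^3_k=w^3_{k+1}\}$. Also $0\le F_k-F_{k+1}\le w^2_k-w^2_{k+1}\le w^3_k-w^3_{k+1}$. Therefore
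\begin{equation}\label{priority}
(F_k-F_{k+1})\,dG_k=0.
\end{equation}
Integrate by parts in $J_R$, use \eqref{priority} to replace $F_{k+1}\,dG_k$ with $F_k\,dG_k$, and telescope. This gives
\begin{equation}\label{Green}
J_R(F,G)=\int_a^bF_n\,dG_n-\int_a^bF_m\,dG_m+\sum_{k=m}^{n-1}\bigl[F_{k+1}(G_k-G_{k+1})\bigr]_a^b.
\end{equation}
For (a), add a constant to $F$ so that $\min_RF=0$, and drop the negative terms. What remains is at most $\osc_RF\cdot\bigl(G_n(b)-G_n(a)+G_m(b)-G_n(b)\bigr)$.

For (b) we may shrink $R$ so that $\x=(m,a)$ and $\y=(n,b)$. Truncate $F$ to the interval $[F(\x),F(\y)]$ and $G$ to $[G(\y),G(\x)]$. This does not increase $J_R$, and it preserves \eqref{priority} and hence \eqref{Green}. By monotonicity, the truncated $F$ equals $F(\x)$ on the left side of $R$ and $F(\y)$ on the right side. The truncated $G$ equals $G(\x)$ on the bottom and $G(\y)$ on the top. So the right side of \eqref{Green} equals the claimed product.
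\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geo}{\rm(a)}]
Fix $K\in\N$ and rationals $\beta>0$ and $0<\gamma<\delta$. Call a square of side $K$ with integer corners \emph{bad} if some semi-infinite geodesic $\Gamma$ with direction $\theta\in(\gamma,\delta)$ passes through points $\x\le\y$ of the square with
\[\cB^{\theta\square}(\x,\y)-L(\x,\y)\ge\beta\quad\text{for both signs }\square.\]
This event is analytic, hence measurable for the completion of $\P$. Its probability $\rho$ is the same for all the squares. Put $F=u^\Gamma-u^{\theta-}$ and $G=u^{\theta+}-u^\Gamma$. The two displayed quantities are $F(\y)-F(\x)$ and $G(\x)-G(\y)$. So $J_R(F,G)\ge\beta^2$ on the bad square $R$, by Lemma \ref{lem:Green}(b).

Tile $R_N=\{0,\dots,KN\}\times[0,KN]$ with $N^2$ squares, and choose one geodesic for each bad square. Consider the $b_\theta$ squares whose chosen geodesics have direction $\theta$. By Lemma \ref{lem:ray}, the corresponding solutions belong to a finite chain $u^{\theta-}=w^0\preceq\dots\preceq w^r=u^{\theta+}$. Put $F^i=w^i-w^{i-1}$. On each of these squares $R$ we have $\sum_{i<j}J_R(F^i,F^j)\ge\beta^2$. By Lemma \ref{lem:Green}(a),
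\[\beta^2b_\theta\le\sum_{i<j}J_{R_N}(F^i,F^j)\le\bigl(\osc_{R_N}(u^{\theta+}-u^{\theta-})\bigr)^2.\]
Oscillations of monotone functions add. So for any rational partition $\gamma=\theta_0<\dots<\theta_l=\delta$,
\[\beta^2\sum_\theta b_\theta\le\sum_{j=1}^l\bigl(\osc_{R_N}(u^{\theta_j}-u^{\theta_{j-1}})\bigr)^2.\]
By Theorem \ref{in:law}(a) and the law of large numbers, almost surely $(u^\theta_0(n)-u^\theta_n(0))/n\to g(\theta)=\theta^{1/2}-\theta^{-1/2}$ for rational $\theta$. The upper limit of the fraction of bad squares is thus at most $K^2\beta^{-2}\sum_j(g(\theta_j)-g(\theta_{j-1}))^2$. Refining the partition shows that the fraction tends to $0$ almost surely. Its expectation is $\rho$, so $\rho=0$.

Almost surely, then, there is no bad square for any choice of the parameters. Let $\Gamma$ be a non-degenerate geodesic from $\x$, and let $\theta$ be its direction. For each $\y$ on $\Gamma$, one of the two quantities $\cB^{\theta\square}(\x,\y)-L(\x,\y)$ vanishes. Both are nonnegative and nondecreasing as $\y$ moves along $\Gamma$. So one of them vanishes identically, and $\Gamma$ is a $u^{\theta\square}$-geodesic for that sign. Lemma \ref{lem:records}(c) completes the proof.
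\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:eternal}]
Let $u$ be an eternal solution. For $s\ge0$,
\[u_{m-1}(0)\ge B_m(s)+u_{m+1}(s)+\max_{0\le r\le s}(B_{m-1}(r)-B_m(r)).\]
The last term tends to $\infty$ almost surely. So the suprema in \eqref{eternal} are attained, and every point $\x$ emits a $u$-geodesic $\Gamma$. Suppose $\Gamma$ were the vertical ray from $(m,t)$, with $t\in[j,j+1]$ and $j\in\Z$. Then $u_m(j-1)-u_m(t)\ge B_k(j-1,t)$ for all $k\ge m$. This is impossible, because almost surely $\sup_{k\ge m}\min_{t\in[j,j+1]}B_k(j-1,t)=\infty$.

By Theorem \ref{thm:geo}(a), $\Gamma$ is therefore a Busemann geodesic of some $\xi$. Along $\Gamma$ the difference $u-u^\xi$ equals a constant $c$. For any $\y$, the geodesic $\Gamma^{L,\xi}_\y$ meets $\Gamma$ at a point $\z$, and so $u(\y)\ge L(\y,\z)+u(\z)=u^\xi(\y)+c$. Thus $c$ equals $c_\xi:=\inf(u-u^\xi)$, and $u(\x)=u^\xi(\x)+c_\xi$. This proves the first claim. Under the slope condition, $u\ge u^\xi+c_\xi$ and Theorem \ref{in:B}(b) force $c_\xi=-\infty$ unless $\xi\in\{\theta-,\theta+\}$.
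\end{proof}

\subsection{Bi-infinite geodesics}

\begin{proof}[Proof of Theorem \ref{thm:geo}{\rm(b)}]
The reflected environment $\hat B_k(t)=-B_{-k}(-t)$ has the same law as $(B_k)$. Let $\hat u^\theta(t)$ be the value at $(0,-t)$ of $u^\theta$ in this environment. Its increments depend only on $(B_k)_{k\le0}$, while those of $u^\theta_1$ depend only on $(B_k)_{k\ge1}$.

Let $(s_k)_{k\in\Z}$ be a non-degenerate bi-infinite geodesic. By Theorem \ref{in:B}(e) and its reflection, it has a forward direction $\theta$ and a backward direction $\theta'$, both in $(0,\infty)$. The point $s_0$ maximizes
\[H_n(t)=L((-n,s_{-n}),(0,t))+L((1,t),(n,s_n)).\]
Take positive rationals $\gamma<\theta<\delta$ and $\gamma'<\theta'<\delta'$. By Lemma \ref{lem:compare} in both environments, for $a<b$ and large $n$,
\[(u^\gamma_1+\hat u^{\delta'})(a,b)\le H_n(a,b)\le(u^\delta_1+\hat u^{\gamma'})(a,b).\]
In particular, there is an integer $K>\limsup_n(H_n(s_0)-H_n(0))$. For every choice of the four rationals we then have
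\begin{equation}\label{twosided}
\sup_{t\ge0}\,(u^\gamma_1+\hat u^{\delta'})(0,t)\le K\qquad\text{and}\qquad\sup_{t\le0}\,(u^\delta_1+\hat u^{\gamma'})(0,t)\le K.
\end{equation}
Comparing slopes gives $\gamma\le\delta'$ and $\gamma'\le\delta$. Hence $\theta=\theta'$, and we may take $\gamma'=\gamma$ and $\delta'=\delta$.

Now fix $\gamma<\delta$ and put $\kappa=\gamma^{-1/2}-\delta^{-1/2}$. Apply Theorem \ref{in:law} in the two independent half-planes. The two suprema in \eqref{twosided} are independent, and each is the supremum of a Brownian motion with variance $2$ and drift $-\kappa$. Such a supremum is exponential with rate $\kappa$. So \eqref{twosided} has probability at most $(K\kappa)^2$.

Cover a compact range of directions by $O(N)$ intervals $(\gamma,\delta)=(j/N,(j+2)/N)$, each with $\kappa=O(1/N)$. The probability that \eqref{twosided} holds for one of them is $O(K^2/N)$, which tends to $0$ as $N\to\infty$. A countable union over $K$ and over compact ranges finishes the proof.
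\end{proof}

\end{document}
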